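\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral projection estimates at every exponent]{Sharp Spectral Projection Estimates for the Torus at Every Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Germain--Myerson conjecture, with no loss, on every flat torus of dimension $n\geq2$ and for every $2\leq p\leq\infty$, when the spectral window has width at least $\la^{-\frac{n-1}{n+1}-c_n}$. Here $c_n>0$ depends only on $n$. For all windows of width at least $\la^{-1+\kappa}$, $\kappa>0$, we extend the sharp estimates of Pezzi \cite{P1} to an explicit range of exponents beyond $p_c=\frac{2(n+1)}{n-1}$. For $n\geq5$ and $p>\frac{2n}{n-4}$ we reach width $\la^{-1}$ on every torus. The main new ingredient is a count of the caps containing many lattice points that treats caps of every rank.
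\end{abstract}
\maketitle

\section{Introduction}
\subsection{Stating the problem}
Let $L\subset\R^n$ be a lattice of full rank with dual $L^*$, where $n\geq2$, and give $\T^n=\R^n/L^*$ its Haar probability measure. Write $e(t)=e^{2\pi it}$. The functions $e(k\cdot x)$, $k\in L$, form an orthonormal basis of eigenfunctions of $\frac1{2\pi}\sqrt{-\Delta}$, with eigenvalues $|k|$. For $\la\geq1$ and $0<\delta\leq1$ define
\[
A=\{k\in L:\ ||k|-\la|<\delta\},\qquad P_{\la,\delta}f=\sum_{k\in A}\hat f(k)e(k\cdot x).
\]
We study the $L^2\to L^p$ norm of this projection. Two exponents will appear throughout:
\[
p_c=\frac{2(n+1)}{n-1},\qquad p^*=\frac{2n}{n-2}\quad(p^*=\infty\text{ if }n=2).
\]
For $\delta=1$ the norm is given by the universal estimates of Sogge \cite{So}. In particular,
\begin{equation}\label{sogge}
\|P_{\la,1}\|_{2\to p}\lesssim\la^{\frac{n-1}2-\frac np},\qquad p_c\leq p\leq\infty.
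\end{equation}
The expected behavior for shrinking windows is the following.

\begin{conjecture}[Germain--Myerson, \cite{GM}]\label{conj}
Fix $0<\kappa\leq1$ and $2\leq p\leq\infty$. For $\la^{-1+\kappa}\leq\delta\leq1$,
\begin{equation}\label{goal}
\|P_{\la,\delta}\|_{2\to p}\lesssim(\la\delta)^{\frac{n-1}2(\frac12-\frac1p)}+\la^{\frac{n-1}2-\frac np}\delta^{\frac12}.
\end{equation}
\end{conjecture}

The two terms come from functions that concentrate near a closed geodesic and near a point, and neither can be lowered \cite[Section 3]{GM}. Following Hickman \cite{H}, Germain--Myerson used decoupling to obtain \eqref{goal} for $p\leq p_c$ with an extra factor $\la^\epsilon$. Blair--Huang--Sogge \cite{BHS} removed this factor for wide windows, and Pezzi removed it in general.

\begin{theorem}[Sharp bounds up to $p_c$, \cite{P1}]\label{pezzi}
Conjecture \ref{conj} holds on every flat torus for $2\leq p\leq p_c$ and every $\kappa>0$.
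\end{theorem}

For $p>p_c$, the width $\delta=\la^{-\frac{n-1}{n+1}}$, or $\kappa=\frac2{n+1}$, is a natural barrier. It is the threshold in Landau's lattice point theorem, and below it most of the caps used in decoupling are empty. The barrier has been approached for all $p$ in low dimensions. Demeter--Germain \cite{DG} treated $\delta>\la^{-1/3}$ on the square torus $\T^2$ with an $\epsilon$-loss. Germain--Myerson--Pezzi \cite{GMP} proved sharp bounds there for $\kappa>\frac23$, and on three-dimensional tori for $\kappa>\frac12$. Both papers allow narrower windows for some exponents, but not for all; for instance, \cite{GMP} stops at the barrier for $5\leq p\leq49$. In higher dimensions the results of \cite{GM} stay away from the barrier. At $p=p^*$, the exponent relevant to uniform resolvent estimates, they require $\kappa\geq\frac{2n}{5n-4}>\frac25$.

Our main theorem passes the barrier, in every dimension and for every exponent.

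\begin{theorem}[Sharp bounds at every exponent]\label{main}
For each $n\geq2$ there is $c_n>0$ such that \eqref{goal} holds on every flat torus $\T^n$, for every $2\leq p\leq\infty$, whenever
\[
\la^{-\frac{n-1}{n+1}-c_n}\leq\delta\leq1.
\]
In particular, for any given $\kappa>0$, Conjecture \ref{conj} is true for all $p$ in all dimensions $n\geq\frac2\kappa-1$.
\end{theorem}

For the remaining windows we obtain both ends of the range of exponents.

\begin{theorem}[Sharp bounds for narrow windows]\label{narrow}
On every flat torus, \eqref{goal} holds for $\la^{-1+\kappa}\leq\delta\leq1$ in each of the following cases.
\begin{enumerate}
\item[(i)] $0<\kappa\leq\frac2{n+1}$ and $2\leq p<p_c+\frac{2\kappa}{(n-1)(1-\kappa)}$.
\item[(ii)] $0\leq\kappa\leq1$, $2\leq p\leq\infty$ and $n(\frac12-\frac1p)>2-\kappa$.
\end{enumerate}
\end{theorem}

Thus the range of exponents in Theorem \ref{pezzi} is enlarged for every $\kappa>0$. Part (ii) allows $\kappa=0$ when $n\geq5$ and $p>\frac{2n}{n-4}$. For the square torus this case is a recent theorem of Pezzi \cite{P2}.

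\begin{remark}
We do not prove all of Conjecture \ref{conj}, and we do not compute $c_n$. The full conjecture would imply Bourgain's discrete restriction conjecture \cite{B} with an $\epsilon$-loss, which is open for $n\geq3$. On square tori, arithmetic gives estimates for some pairs $(p,\delta)$ that our theorems do not cover; see \cite{BD,DG,GMP,P2,XZ}.
\end{remark}

The hypothesis $\kappa>0$ cannot be dropped from the conjecture. For $n\leq4$ this is visible at $p=\infty$, from the irregular number of lattice points on spheres. We record a different obstruction in high dimensions. It shows that the lossless form of \cite[Conjecture 1.1]{P2} must exclude $p=p^*$.

\begin{proposition}[Failure at the corner]\label{corner}
If $L=\Z^n$ with $n\geq6$ even, then $\sup_\la\|P_{\la,1/\la}\|_{2\to p^*}=\infty$.
\end{proposition}

\subsection{Notation}
We write $X\lesssim Y$ for $X\leq CY$, and $X\sim Y$ if also $Y\lesssim X$. The constant may depend on $L,p,\kappa$ and on fixed auxiliary parameters such as $\epsilon,\eta,\tau$, but never on $\la$ or $\delta$. An estimate containing $\epsilon$ is asserted for every $\epsilon>0$. We always have $\la^{-1}\leq\delta\leq1$. Since \eqref{goal} is trivial for bounded $\la$, we take $\la$ large.

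For a finite set $S\subset L$, let $K_p(S)$ be the best constant in $\|f\|_p\leq K_p(S)\|f\|_2$ for functions with frequencies in $S$. It is monotone and subadditive in $S$, and $\|P_{\la,\delta}\|_{2\to p}=K_p(A)$. Since $\|f\|_\infty\leq(\#S)^{1/2}\|f\|_2$, we have
\begin{equation}\label{holder}
K_p(S)^p\leq K_q(S)^q(\#S)^{(p-q)/2},\qquad2\leq q\leq p<\infty.
\end{equation}
We write $\pi_W$ for the orthogonal projection onto a subspace $W$, and $\det\Lambda$ for the covolume of a lattice $\Lambda$ in its span, with $\det\{0\}=1$.

\subsection{An overview of the proof}
As in \cite{GM,DG}, we cut $A$ into caps, sort the caps by their number of points, and apply decoupling to each class. The result depends on a bound for the size of each class. In \cite{GM} a cap is recorded by one lattice vector close to its normal. We record the whole sublattice that it spans, and count sublattices by a theorem of Schmidt. This is in the spirit of the height functions of Eskin--Margulis--Mozes \cite{EMM}. The resulting Proposition \ref{count} is enough to reach the barrier with an $\epsilon$-loss.

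At the barrier there is one exponent at which every class gives a bound of the conjectured size, so each class needs an improvement. For the intermediate classes, we show in Section 3 that most of the caps allowed by the first count are in fact empty. For the richest caps, we combine in Section 4 the bilinear estimate of \cite{P1} with decoupling over a short range of scales. For the poorest caps we use the height splitting of \cite{BHS,GMP}, with a kernel bound proved in Section 5.

These estimates are assembled in Section 6. Section 7 proves Theorem \ref{narrow}(ii), using an averaging theorem from \cite{BGHM}, and Proposition \ref{corner}. An exponential sum estimate is postponed to Section 8.

\section{A decomposition}
Put
\[
d=n-1,\qquad\mu=(\la\delta)^{1/2},\qquad\sigma=(\delta/\la)^{1/2},\qquad\nu=\mu^d\delta.
\]
The last three will be the length, aperture and volume of a cap. They satisfy
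\[
\mu=\la\sigma,\qquad\delta=\mu\sigma,\qquad\nu=\mu^n\sigma=\mu^{n+1}\la^{-1}=\delta^n\sigma^{-d}.
\]
The barrier is $\nu=1$. Since $\nu=\la^{d/2}\delta^{(n+1)/2}$,
\begin{equation}\label{small}
\nu\leq\la^{1/8}\quad\Longrightarrow\quad\delta\leq\la^{-1/4}.
\end{equation}
Denote the first term on the right of \eqref{goal} by $G$ and the second by $F$. For $p_c\leq p<\infty$ set
\[
\gamma=\frac{p-2}2,\qquad\beta=\frac{p-p_c}2=\gamma-\frac2d,\qquad h=n\beta-\gamma.
\]
Direct computation gives
\begin{equation}\label{ident}
G^p=\mu^{d\gamma},\qquad F^p=\nu^\gamma\sigma^{-d\beta},\qquad G^p\delta^{-h}=F^p\nu^{-\beta}.
\end{equation}
We have $d\beta<\gamma$ exactly when $p<p^*$. The exponent $h$ increases with $p$ and vanishes at
\[
p_1=p_c+\frac4{(n-1)^2}\in(p_c,p^*).
\]

Let $\Omega$ be a maximal $\sigma$-separated subset of $S^{n-1}$. Partition $A$ by assigning each $k$ to a point $\omega\in\Omega$ nearest to $k/|k|$. We call the nonempty parts $\theta$ \emph{caps}, and we call $\omega$ the \emph{direction} of $\theta$. For $k\in\theta$,
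\begin{equation}\label{box}
|k-\la\omega|\leq2\mu,\qquad|k\cdot\omega-\la|\lesssim\delta.
\end{equation}
Let $f_\theta$ be the Fourier projection of $f$ onto $\theta$.

\begin{theorem}[Decoupling, \cite{BD}]\label{dec}
Let $R\geq1$. If $f$ has frequencies in a union of caps whose directions lie in a ball of radius $R\sigma$, then
\[
\|f\|_{p_c}\lesssim R^\epsilon\Bigl(\sum_\theta\|f_\theta\|_{p_c}^2\Bigr)^{1/2}.
\]
\end{theorem}

This is the periodic form of the Bourgain--Demeter theorem used in \cite{H,GM}, together with parabolic rescaling. Indeed, multiplying $f$ by $\psi(\delta x)$, with $\hat\psi\in C_c^\infty$, gives a function on $\R^n$ with Fourier support in an $O(\delta)$ neighborhood of the caps. An affine map takes this support into an $O(R^{-2})$ neighborhood of a uniformly smooth and uniformly convex hypersurface, and takes the caps to pieces of diameter $O(R^{-1})$. If the directions are unrestricted, the factor $R^\epsilon$ becomes $\la^\epsilon$.

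Whenever $N\geq1$ measures the number of points in a cap, we write
\[
V=\mu^d/N.
\]
Let $S$ be a union of at most $M$ caps, each with at most $2N$ points, with directions in a ball of radius $R\sigma$. By \eqref{holder} each cap has $K_{p_c}(\theta)^{p_c}\lesssim N^{2/d}$. Theorem \ref{dec} and orthogonality therefore give
\begin{equation}\label{decpc}
K_{p_c}(S)^{p_c}\lesssim R^\epsilon N^{2/d}.
\end{equation}
Another application of \eqref{holder} gives, for $p_c\leq p<\infty$,
\begin{equation}\label{decp}
K_p(S)^p\lesssim R^\epsilon N^\gamma M^\beta=R^\epsilon G^pV^{-\gamma}M^\beta.
\end{equation}

\section{Cap counting}
\subsection{The lattice of a cap}
To a cap $\theta$ we attach the space $W=\operatorname{span}(\theta-\theta)$ and the primitive sublattice $\Lambda=L\cap W$. The \emph{rank} of $\theta$ is $r=\dim W$.

We need two facts from the geometry of numbers. First, a nondegenerate $r$-simplex with vertices in a lattice $\Lambda$ of rank $r$ has volume at least $\det\Lambda/r!$. By triangulation, a finite set $S\subset\Lambda$ whose affine span has dimension $r$ satisfies Blichfeldt's inequality
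\begin{equation}\label{blich}
\#S\lesssim\operatorname{vol}_r(\operatorname{conv}S)/\det\Lambda.
\end{equation}
The second fact is the following count.

\begin{theorem}[Schmidt, \cite{Sch}]\label{schmidt}
For $1\leq r\leq n-1$, there are $O(X^n)$ primitive sublattices of $L$ with rank $r$ and determinant at most $X$.
\end{theorem}

Schmidt treats $\Z^n$, and a fixed linear map changes determinants by bounded factors. For the same reason every sublattice of $L$ has determinant $\gtrsim1$.

\begin{lemma}\label{onecap}
A cap $\theta$ of rank $r$ and direction $\omega$ satisfies
\[
\#\theta\cdot\det\Lambda\cdot\bigl(1+\sigma^{-1}|\pi_W\omega|\bigr)\lesssim\mu^r.
\]
In particular $\#\theta\lesssim\mu^r$. If $r=n$, then $\#\theta\lesssim\nu$.
\end{lemma}

\begin{proof}
By \eqref{box}, the form $Q(x)=\mu^{-2}|x|^2+\delta^{-2}(x\cdot\omega)^2$ is $O(1)$ on $\theta-\theta$. Its restriction to $W$ has determinant $\mu^{-2r}(1+\sigma^{-2}|\pi_W\omega|^2)$. For $k_0\in\theta$, the set $\theta-k_0$ therefore lies in an ellipsoid in $W$ of volume $\lesssim\mu^r(1+\sigma^{-1}|\pi_W\omega|)^{-1}$. Apply \eqref{blich}. When $r=n$, use $|\pi_W\omega|=1$ and $\mu^n\sigma=\nu$.
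\end{proof}

\subsection{A count in every rank}
Let $M_{N,r}$ be the number of caps of rank $r$ with at least $N$ points.

\begin{proposition}\label{count}
For $N\geq1$ and $0\leq r\leq n$,
\[
M_{N,r}\lesssim\nu^{r-d}V^n.
\]
\end{proposition}

So if $\nu\geq1$ and $N$ exceeds a large multiple of $\nu$, only $O(V^n)$ caps have $N$ or more points. Theorem 4.1 of \cite{GM} gives this when $V$ is at most a small multiple of $\mu$, where only rank $d$ occurs. Counts in dimensions two and three appear in \cite{DG,GMP}.

\begin{proof}
Put $D=\mu^r/N$, so that
\[
\nu^{r-d}V^n=\sigma^{r-d}D^n.
\]
If $r=0$ and $M_{N,r}\neq0$, then $N=1$ and this quantity is $\sigma^{-d}$. If $r=n$ and $M_{N,r}\neq0$, it is $\sigma^{-d}(\nu/N)^n\gtrsim\sigma^{-d}$. Since $\#\Omega\lesssim\sigma^{-d}$, both cases are trivial.

Let $1\leq r\leq d$. Fix $\Lambda$ with $\det\Lambda\sim X$, where $X$ is dyadic. By Lemma \ref{onecap}, a cap with this lattice and at least $N$ points has $X\lesssim D$ and $|\pi_W\omega|\lesssim\sigma D/X$. The set $\{\xi\in S^{n-1}:|\pi_W\xi|\leq t\}$ has measure $O(t^r)$. As the directions are $\sigma$-separated, there are $O(\sigma^{-d}(\sigma D/X)^r)$ such caps. By Theorem \ref{schmidt}, the lattices with $\det\Lambda\sim X$ contribute in total
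\begin{equation}\label{dyadicX}
\lesssim X^n\sigma^{r-d}(D/X)^r=\sigma^{r-d}D^n(X/D)^{n-r}.
\end{equation}
Summing over dyadic $X\lesssim D$ proves the claim.
\end{proof}

\subsection{A power saving}
The last proof uses only the differences of points in a cap. It does not use the fact that a coset of $\Lambda$ must meet the shell. We now exploit this, with the help of the following estimate, which is proved in Section 8.

\begin{lemma}\label{vdc}
For each $B\geq1$ there is $c=c(n,B)>0$ such that, for all $T\geq2$, $1\leq t\leq T^B$ and $x\in\R^n$,
\[
\Bigl|\sum_{y\in x+L^*,\ |y|\leq T}e(t|y|)\Bigr|\lesssim T^{n-c}.
\]
\end{lemma}

\begin{proposition}\label{saving}
For each $0<\eta<\frac12$ there is $c_1=c_1(n,\eta)>0$ with the following property. If $N\geq\la^\eta\max(1,\nu)$ and $V\geq\la^\eta$, then $M_{N,0}=M_{N,n}=0$ and
\[
M_{N,r}\lesssim\la^{-c_1}\nu^{r-d}V^n,\qquad1\leq r\leq d.
\]
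\end{proposition}

\begin{proof}
Lemma \ref{onecap} excludes ranks $0$ and $n$. Keep the notation $D=\mu^r/N$. Set
\[
R=\la^{\eta/(n+2)},\qquad J=\la^{c_1}\leq R,
\]
where $c_1$ will be chosen small. By \eqref{dyadicX}, the caps with $\det\Lambda\leq D/J$ contribute $O(J^{-1}\sigma^{r-d}D^n)$, as required. By Lemma \ref{onecap}, the other caps satisfy
\begin{equation}\label{tangent}
\det\Lambda\lesssim D,\qquad|\pi_W\omega|\lesssim J\sigma.
\end{equation}

\emph{The case $r=d$.} Here $D=V$. Write $W=w^\perp$ with $w\in L^*$ primitive and $w\cdot\omega\geq0$. Then $|w|=\det\Lambda/\det L\leq CV$ and $|\omega-w/|w||\lesssim J\sigma$. In particular each $w$ arises from $O(J^d)$ caps. For $k\in\theta$,
\[
k\cdot w=|k||w|\bigl(1+O(J^2\sigma^2)\bigr)=\la|w|+O(J^2\delta V).
\]
The left side is an integer, $J^2\leq\la^{\eta/2}$, and $\delta V=\nu/N\leq\la^{-\eta}$. Hence $\operatorname{dist}(\la|w|,\Z)\lesssim\la^{-\eta/2}$. By the Erd\H{o}s--Tur\'an inequality, the number of possible $w$ is
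\[
\lesssim\la^{-\eta/2}V^n+\sum_{1\leq j\leq\la^{\eta/2}}\frac1j\Bigl|\sum_{w\in L^*,\ |w|\leq CV}e(j\la|w|)\Bigr|.
\]
Since $V\geq\la^\eta$, Lemma \ref{vdc} with $B=2/\eta$ shows that this is $O(\la^{-c'}V^n)$ for some $c'=c'(n,\eta)>0$. We obtain $O(J^d\la^{-c'}V^n)$ caps, which suffices if $nc_1\leq c'$.

\emph{The case $1\leq r\leq d-1$.} We use the coplanarity argument of Jarn\'ik \cite{J} in the quotient by $\Lambda$. Fix $\Lambda$ as in \eqref{tangent} and put $m=n-r\geq2$. The lattice $\pi_{W^\perp}L$ has rank $m$ and determinant $\det L/\det\Lambda\gtrsim1/D$. From each cap under consideration with lattice $\Lambda$, choose a point $k$ and let $y=\pi_{W^\perp}k$. By \eqref{box} and \eqref{tangent} we have $|\pi_Wk|\lesssim J\mu$, so
\begin{equation}\label{proj}
|y|=\la+O(J^2\delta),\qquad\bigl|y/|y|-\omega\bigr|\lesssim J\sigma.
\end{equation}

Cover the unit sphere of $W^\perp$ by $O((R\sigma)^{1-m})$ balls of radius $R\sigma$. The points $y$ with $y/|y|$ in one of these balls lie in a box with $m-1$ sides $O(R\mu)$ and one side $O(R^2\delta)$. Its volume is
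\[
\lesssim R^{m+1}\mu^{m-1}\delta=\frac{R^{m+1}\nu}{ND}\leq\frac{R^n\la^{-\eta}}D=\frac1{R^2D}.
\]
For large $\la$ this box cannot contain a nondegenerate $m$-simplex of $\pi_{W^\perp}L$. So these points $y$ lie in a hyperplane $\{y\cdot u=t\}$, with $u\in W^\perp$ a unit vector and $|t|\lesssim\la$.

By \eqref{proj}, $u\cdot y/|y|=t/\la+O(J^2\sigma^2)$. As $\arccos$ is H\"older continuous of order $\frac12$, the angle between $y$ and $u$ lies in an interval of length $O(J\sigma)$. The corresponding directions $\omega$ are therefore within $O(J\sigma)$ of a sphere of dimension at most $m-2$, and they lie in a ball of radius $O(R\sigma)$. There are $O(J^dR^{m-2})$ such directions. Summing over the balls and over the $O(D^n)$ lattices gives
\[
\lesssim D^n(R\sigma)^{1-m}J^dR^{m-2}=J^dR^{-1}\sigma^{r-d}D^n
\]
caps. This suffices if $J^n\leq R$.
\end{proof}

\section{Handling the rich caps}
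Call a cap \emph{$\eta$-rich} if $\#\theta\geq\la^{-\eta}\mu^d$. Such caps can saturate the first term of \eqref{goal}, so there is no room for a factor $\la^\epsilon$.

\begin{proposition}\label{rich}
Fix $p_c<p<p^*$ and $\eta>0$, and put $s=\min(\frac2p,1-\frac2p)$. Suppose that
\begin{equation}\label{richhyp}
\la^{2n\eta}\leq\mu^s,\qquad\delta\leq\la^{-2\eta}.
\end{equation}
Then the union $S$ of the $\eta$-rich caps satisfies $K_p(S)\lesssim G$.
\end{proposition}

\begin{proof}
By Lemma \ref{onecap}, a cap whose rank is not $d$ has $O(\mu^{d-1}+\mu^d\delta)$ points. By \eqref{richhyp} this is $O(\la^{-2\eta}\mu^d)$. So every rich cap has rank $d$, and Proposition \ref{count} shows that there are $O(\la^{n\eta})$ of them.

For a hyperplane $W$, let $S_W$ be the union of the rich caps with space $W$. Consider those with $N\leq\#\theta<2N$, where $N$ is dyadic. By Lemma \ref{onecap} we have $V\gtrsim1$, and their directions are within $O(V\sigma)$ of the two unit normals to $W$. There are thus $O(V^d)$ of them. Applying \eqref{decp} near each normal, with $R\sim V$, bounds $K_p^p$ for their union by
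\[
CG^pV^{\epsilon-\gamma+d\beta}.
\]
The exponent is negative for small $\epsilon$ because $p<p^*$. Summing over $N$ gives
\begin{equation}\label{diag}
K_p(S_W)\lesssim G.
\end{equation}

For caps $\theta,\theta'$ with different spaces $W,W'$ we use the bilinear argument of \cite[Section 4.2]{P1}. Let $\|f\|_2=1$. If $k+k'=l+l'$ with $k,l\in\theta$ and $k',l'\in\theta'$, then $k-l$ is a point of $L\cap W\cap W'$ of length at most $4\mu$. Since $\dim(W\cap W')=d-1$, there are $O(\mu^{d-1})$ such points. Plancherel and Cauchy--Schwarz give
\[
\|f_\theta f_{\theta'}\|_1\leq1,\qquad\|f_\theta f_{\theta'}\|_2\lesssim\mu^{(d-1)/2},\qquad\|f_\theta f_{\theta'}\|_\infty\lesssim\mu^d.
\]
By H\"older's inequality, $\|f_\theta f_{\theta'}\|_{p/2}\lesssim\mu^{-s}G^2$.

Suppose now that $f$ has frequencies in $S$, and let $f_W$ be its projection onto $S_W$. Expanding $f^2$ and using \eqref{diag}, orthogonality and \eqref{richhyp}, we get
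\[
\|f\|_p^2=\|f^2\|_{p/2}\lesssim\sum_W\|f_W\|_p^2+\la^{2n\eta}\mu^{-s}G^2\lesssim G^2.\qedhere
\]
\end{proof}

\section{Handling the large values}
Above a certain height, a function with frequencies in $A$ obeys the Euclidean estimate. The $TT^*$ argument that shows this is standard; see \cite{B,BHS,GMP}.

\begin{proposition}\label{height}
There is $c_0=c_0(n)>0$ such that the following holds. Put $H=\la^{-c_0}\sigma^{-d}$ if $\delta\leq\la^{-1/4}$, and $H=\sigma^{-d}$ otherwise. Then
\begin{equation}\label{total}
\#A\lesssim\la^d\delta+H.
\end{equation}
Moreover, for $S\subset A$, $p_c\leq p<\infty$ and $2\leq q\leq p$,
\begin{equation}\label{split}
K_p(S)^p\lesssim F^p+H^{(p-q)/2}K_q(S)^q.
\end{equation}
\end{proposition}

\begin{proof}
Choose a radial Schwartz function $\chi\geq0$ with $\chi\geq1$ on $B(0,2)$ and with $\check\chi$ compactly supported. Let $dS_\la$ be surface measure on $\la S^{n-1}$ and define
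\[
\Phi=\delta^{-d}\chi(\cdot/\delta)*dS_\la.
\]
Then $\Phi\geq0$, $\Phi\gtrsim1$ on $A$, and $\check\Phi(y)=\delta\la^d\check\chi(\delta y)(dS_1)^\vee(\la y)$. Take a radial $\phi\in C_c^\infty$ equal to $1$ on $B(0,1)$. Write $\Phi=\Phi_0+\Phi_1$, where $\check\Phi_0=\phi\check\Phi$.

The function $\delta^{-1}\Phi_0$ is the convolution of $dS_\la$ with a function that is Schwartz uniformly in $\delta$. So $|\Phi_0(\xi)|\lesssim\delta(1+||\xi|-\la|)^{-B}$ for any fixed $B$. Summing \eqref{sogge} over unit windows gives
\begin{equation}\label{local}
\sum_{k\in L}|\Phi_0(k)||\hat g(k)|^2\lesssim F^2\|g\|_{p'}^2,\qquad\sum_{k\in L}|\Phi_0(k)|\lesssim\la^d\delta.
\end{equation}

By stationary phase,
\[
\check\Phi_1(y)=\delta\la^{d/2}\sum_\pm b_\pm(|y|)e(\pm\la|y|),
\]
where $b_\pm$ is smooth, supported in $[1,C/\delta]$, and $|b_\pm'(T)|\lesssim T^{-d/2-1}$. Poisson summation followed by partial summation yields
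\[
\Bigl|\sum_{k\in L}\Phi_1(k)e(k\cdot x)\Bigr|\lesssim\delta\la^{d/2}\int_1^{C/\delta}\Bigl|\sum_{y\in x+L^*,\ |y|\leq T}e(\la|y|)\Bigr|\frac{dT}{T^{d/2+1}}.
\]
The trivial bound $O(T^n)$ for the inner sum makes the right side $O(\sigma^{-d})$. If $\delta\leq\la^{-1/4}$, we use the trivial bound only for $T\leq\la^{1/8}$, and Lemma \ref{vdc} with $B=8$ for larger $T$. Each range then gains a fixed power of $\la$. For a suitable $c_0$ we conclude that
\begin{equation}\label{global}
\sup_x\Bigl|\sum_{k\in L}\Phi_1(k)e(k\cdot x)\Bigr|\lesssim H.
\end{equation}
Taking $x=0$ and using \eqref{local} proves \eqref{total}.

Let $f$ have frequencies in $S$ and $\|f\|_2=1$. For a large constant $C_1$, put
\[
E=\{|f|^2\geq C_1H\},\qquad I=\int_E|f|^p,\qquad g=1_E|f|^{p-2}f.
\]
Then $\langle f,g\rangle=\|g\|_{p'}^{p'}=I$ and $\|g\|_1\leq(C_1H)^{-1/2}I$. By Cauchy--Schwarz, \eqref{local} and \eqref{global},
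\[
I^2\lesssim\sum_{k\in L}\Phi(k)|\hat g(k)|^2\lesssim F^2\|g\|_{p'}^2+H\|g\|_1^2\leq F^2I^{2/p'}+C_1^{-1}I^2.
\]
Absorbing the last term gives $I\lesssim F^p$. Outside $E$ we have $|f|^p\lesssim H^{(p-q)/2}|f|^q$, and \eqref{split} follows.
\end{proof}

If $S$ is a union of caps with at most $2N$ points each, then \eqref{split} with $q=p_c$ and \eqref{decpc} give
\begin{equation}\label{poor}
K_p(S)^p\lesssim F^p+\la^\epsilon N^{2/d}H^\beta.
\end{equation}

\section{Proving the main theorem}
In each proof below we first remove some caps. For dyadic $N\geq1$, we then let $S_N$ be the union of the remaining caps with $N\leq\#\theta<2N$. There are $O(\log\la)$ such classes, so it is enough to bound each $K_p(S_N)$ by $F+G$ with a power saving in $\la$. Once the $\eta$-rich caps have been removed, every nonempty class has $V\geq\la^\eta$.

\subsection{Windows above the barrier}

\begin{proposition}\label{above}
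Fix $\tau>0$ and $p_c<p<p^*$. Then \eqref{goal} holds whenever $\nu\geq\la^\tau$.
\end{proposition}

\begin{proof}
By \eqref{split} with $q=2$ and \eqref{ident},
\[
K_p(A)^p\lesssim F^p+\sigma^{-d\gamma}=F^p\bigl(1+\nu^{-\beta}\delta^{h-d\gamma}\bigr).
\]
This is $O(F^p)$ if $\delta\geq\la^{-2\eta}$ and $\eta$ is small in terms of $n,p,\tau$. Since $\mu\geq\la^{1/(n+1)}$, we may also take $\eta$ so small that the first condition of \eqref{richhyp} holds.

Suppose now that $\delta\leq\la^{-2\eta}$. Proposition \ref{rich} handles the $\eta$-rich caps. Choose $C_0\geq2$ so that every cap of rank $n$ has at most $C_0\nu$ points. By \eqref{poor} and \eqref{ident}, the union $S$ of all caps with at most $C_0\nu$ points satisfies
\[
K_p(S)^p\lesssim F^p+\la^\epsilon\nu^{2/d}\sigma^{-d\beta}=F^p(1+\la^\epsilon\nu^{-\beta})\lesssim F^p.
\]
The remaining caps have rank at most $d$, and their classes have $\la^\eta\leq V\leq\delta^{-1}$. By Proposition \ref{count}, $S_N$ consists of $O(V^n)$ caps. So \eqref{decp} gives
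\[
K_p(S_N)^p\lesssim\la^\epsilon G^pV^h.
\]
If $h<0$, the right side is at most $\la^{\epsilon+\eta h}G^p$. If $h\geq0$, it is at most $\la^\epsilon G^p\delta^{-h}=\la^\epsilon\nu^{-\beta}F^p$. In both cases we gain a power of $\la$.
\end{proof}

\subsection{Narrow windows}

\begin{proof}[Proof of Theorem \ref{narrow}(i)]
By Theorem \ref{pezzi} we may assume $p>p_c$. Put $a=\frac2\kappa-1\geq n$. The hypothesis on $p$ is equivalent to $a\beta<\gamma$, and so it implies $p<p^*$. Since $\mu\geq\la^{\kappa/2}$, we can fix $\eta>0$ such that \eqref{richhyp} holds whenever $\delta\leq\la^{-1/4}$. Then fix $0<\tau\leq\frac18$ with $\tau\beta<\eta(\gamma-a\beta)$.

By Proposition \ref{above} we may assume $\nu\leq\la^\tau$. By \eqref{small} and Proposition \ref{rich} we may then remove the $\eta$-rich caps. Note that
\[
\nu^{-1}=\la\mu^{-n-1}\leq\mu^{a-n}.
\]
If $S_N$ contains a cap of rank $r\leq d$, Lemma \ref{onecap} gives $\mu^{d-r}\lesssim V$, and hence $\nu^{r-d}\lesssim V^{a-n}$. For $r=n$ we have $\nu^{r-d}\leq\la^\tau$. By Proposition \ref{count}, $S_N$ therefore consists of $O(\la^\tau V^a)$ caps. Now \eqref{decp} gives
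\[
K_p(S_N)^p\lesssim\la^{\epsilon+\tau\beta}G^pV^{a\beta-\gamma}\leq\la^{\epsilon+\tau\beta-\eta(\gamma-a\beta)}G^p,
\]
which is a power saving for small $\epsilon$.
\end{proof}

\subsection{Crossing the barrier}
Fix exponents $p_-,p_+$, depending only on $n$, with
\[
p_c<p_-<p_1<p_+<p^*.
\]

\begin{proposition}\label{cross}
There is $\tau=\tau(n)>0$ such that \eqref{goal} holds for $p_-\leq p\leq p_+$ whenever $\la^{-\tau}\leq\nu\leq\la^\tau$.
\end{proposition}

\begin{proof}
We will take $\tau\leq\frac18$, so that $\delta\leq\la^{-1/4}$ and $\mu\geq\la^{1/(2n+2)}$. On $[p_-,p_+]$, the quantities $\beta$, $\gamma$ and $\min(\frac2p,1-\frac2p)$ are bounded above and below by positive constants depending on $n$. We can therefore make the following choices uniformly in $p$. First choose $\eta\in(0,\frac12)$ so that \eqref{richhyp} holds and $4\eta/d\leq c_0\beta/2$. Let $c_1$ be given by Proposition \ref{saving}. Then choose $\tau$ with
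\[
\tau\leq\eta,\qquad\tau\gamma<c_0\beta/2,\qquad n\tau<c_1.
\]

Proposition \ref{rich} handles the $\eta$-rich caps. By \eqref{poor}, the union $S$ of the caps with at most $2\la^{2\eta}$ points satisfies
\[
K_p(S)^p\lesssim F^p+\la^{\epsilon+4\eta/d-c_0\beta}\sigma^{-d\beta}\leq F^p\bigl(1+\la^{\epsilon-c_0\beta/2}\nu^{-\gamma}\bigr)\lesssim F^p.
\]
The remaining classes have $N\geq\la^{2\eta}\geq\la^\eta\max(1,\nu)$ and $\la^\eta\leq V\leq\delta^{-1}$. By Proposition \ref{saving}, $S_N$ consists of $O(\la^{d\tau-c_1}V^n)$ caps. Whatever the sign of $h$, \eqref{ident} gives
\[
G^pV^h\leq G^p+G^p\delta^{-h}\leq\la^{\tau\beta}(G^p+F^p).
\]
Hence \eqref{decp} yields
\[
K_p(S_N)^p\lesssim\la^{\epsilon+(d\tau-c_1)\beta}G^pV^h\leq\la^{\epsilon+(n\tau-c_1)\beta}(G^p+F^p),
\]
which is a power saving for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The condition $\nu\geq\la^{-\tau}$ is the same as $\delta\geq\la^{-\frac{n-1+2\tau}{n+1}}$. So it suffices to prove \eqref{goal} for $\nu\geq\la^{-\tau}$, with some $\tau=\tau(n)>0$. We start with the $\tau$ of Proposition \ref{cross} and decrease it finitely many times.

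For $p_-\leq p\leq p_+$, use Propositions \ref{above} and \ref{cross}. The upper limit for $p$ in Theorem \ref{narrow}(i) tends to $p_1$ as $\kappa\to\frac2{n+1}$. That theorem therefore covers $2\leq p\leq p_-$ if $\tau$ is small.

It remains to treat $p>p_+$. At $p=p_+$ we have $h>0$ and $G^p=F^p\delta^h\nu^{-\beta}$. Thus $G\leq F$ if $\nu\geq1$. By \eqref{small}, the same holds for $\la^{-\tau}\leq\nu\leq1$ if $\tau\beta\leq h/4$. So
\[
K_{p_+}(A)^{p_+}\lesssim\la^{-n}(\la^d\delta)^{p_+/2}.
\]
Also $\sigma^{-d}=\la^d\delta/\nu$. If $\tau\leq c_0$, then \eqref{small} and \eqref{total} give $\#A\lesssim\la^d\delta$, which proves the case $p=\infty$. For $p_+<p<\infty$, \eqref{holder} gives $K_p(A)^p\lesssim\la^{-n}(\la^d\delta)^{p/2}=F^p$.
\end{proof}

\section{Large exponents and the endpoint}
\subsection{An average of theta sums}
For a unimodular lattice $\Gamma\subset\R^{2n}$, let $\alpha(\Gamma)\geq1$ be the maximum of $1/\det\Gamma'$ over its sublattices $\Gamma'$ of all ranks. Let $SL_2(\R)$ act on $\R^n\times\R^n$ by $n$ copies of the standard representation. Then
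\begin{equation}\label{lip}
\alpha(g\Gamma)\leq\|g\|^n\alpha(\Gamma).
\end{equation}
We use the following averaging theorem of Buterus--G\"otze--Hille--Margulis \cite{BGHM}, in the form recorded in \cite[Theorem 3.11]{Sa}.

\begin{theorem}[Averages of the height function, \cite{BGHM}]\label{margulis}
If $b>2/n$, then for all $g\in SL_2(\R)$ and all such $\Gamma$,
\[
\int_{SO(2)}\alpha(g\rho\Gamma)^b\,d\rho\leq C(n,b)\|g\|^{nb-2}\alpha(\Gamma)^b.
\]
\end{theorem}

Define $g_R(y,l)=(Ry,l/R)$ and $u_t(y,l)=(y+tl,l)$. For $|t|\leq1$ we can write $u_t=B_t\rho_t$, where $B_t$ is bounded and lower triangular and $\rho_t$ is the rotation through $-\arctan t$. For $R\geq1$ the conjugate $g_RB_tg_R^{-1}$ is also bounded. So \eqref{lip} and Theorem \ref{margulis} give
\begin{equation}\label{horo}
\int_{-1}^1\alpha(g_Ru_t\Gamma)^b\,dt\lesssim R^{nb-2}\alpha(\Gamma)^b,\qquad R\geq1,\quad b>2/n.
\end{equation}

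\begin{proof}[Proof of Theorem \ref{narrow}(ii)]
Put $s=\frac12-\frac1p$. Then $ns+\kappa>2$, $ns>1$ and $F^2=\mu^2\la^{2ns-2}$. Let
\[
\Theta_t(x)=\sum_{k\in L}e^{-\pi|k|^2/\la^2}e\bigl(\tfrac12t|k|^2+k\cdot x\bigr),\qquad\Gamma_t=g_\la u_t(L^*\times L).
\]
Following G\"otze \cite{G}, we expand $|\Theta_t|^2$ as a sum over pairs $(k+l,k)$ and apply Poisson summation in $k$. This gives
\[
|\Theta_t(x)|^2\lesssim\la^n\sum_{z\in\Gamma_t}e^{-\pi|z|^2/2}\lesssim\la^n\alpha(\Gamma_t).
\]
The last step holds because, by \eqref{blich}, $\Gamma_t$ has $O(R^{2n}\alpha(\Gamma_t))$ points in $B(0,R)$ for $R\geq1$. Convolution with $\Theta_t$ is a contraction on $L^2$. By interpolation, its $L^{p'}\to L^p$ norm is $O((\la^n\alpha(\Gamma_t))^s)$.

Take a Schwartz function $\psi\geq0$ with $\psi\geq1$ on $[-2,2]$ and $\hat\psi$ supported in $[-1,1]$. The multiplier
\[
e^{-\pi|k|^2/\la^2}\psi\Bigl(\frac{|k|^2-\la^2}{2\mu^2}\Bigr)
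\]
is nonnegative and is $\gtrsim1$ on $A$. Its kernel is $\mu^2\int\hat\psi(\mu^2t)e(-\frac12t\la^2)\Theta_t\,dt$. By $TT^*$,
\[
K_p(A)^2\lesssim\mu^2\la^{ns}\int_{|t|\leq\mu^{-2}}\alpha(\Gamma_t)^s\,dt.
\]
It remains to show that the integral is $O(\la^{ns-2})$.

For $0<T=|t|\leq1$ consider
\[
\Gamma_t'=g_{1/T}u_t(L^*\times L)=\{(T^{-1}(y+tl),Tl):y\in L^*,\ l\in L\}.
\]
Its nonzero vectors have length $\gtrsim1$. Indeed, if $y=0$ the first component has length $|l|$. If $y\neq0$, then one of $|y+tl|$ and $T|l|$ is at least $|y|/2$. By Minkowski's theorem, $\alpha(\Gamma_t')\lesssim1$.

Since $\Gamma_t=g_{\la T}\Gamma_t'=g_\la u_t(L^*\times L)$, \eqref{lip} gives
\[
\alpha(\Gamma_t)\lesssim\min\bigl(\la,(\la|t|)^{-1}\bigr)^n,\qquad|t|\leq\la^{-1}.
\]
As $ns>1$, this range contributes $O(\la^{ns-2})$.

If $\la^{-1}\leq T\leq\mu^{-2}$, we use $\Gamma_{t+T^2t'}=g_{\la T}u_{t'}\Gamma_t'$. Apply \eqref{horo} with $b=s+\kappa/n$, recalling that $\alpha\geq1$. It shows that the mean of $\alpha(\Gamma_\cdot)^s$ over $[t-T^2,t+T^2]$ is $O(\la^{ns+\kappa-2})$. The set $\{\la^{-1}\leq|t|\leq\mu^{-2}\}$ is covered by such intervals with total length $O(\mu^{-2})$. Since $\mu^2\geq\la^\kappa$, it also contributes $O(\la^{ns-2})$.
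\end{proof}

\subsection{A loss at the corner}

\begin{proof}[Proof of Proposition \ref{corner}]
For an odd prime $\ell$, let $C_\ell=\{b\in\mathbb F_\ell^n\setminus\{0\}:b\cdot b=0\}$, and let $m_\ell$ be the uniform probability measure on $C_\ell$. Since $n$ is even, the evaluation of Gauss sums shows that, when $a\cdot a=0$,
\[
\sum_{b\cdot b=0}e(a\cdot b/\ell)=\ell^{n-1}1_{a=0}\pm(\ell-1)\ell^{n/2-1}.
\]
Thus $\#C_\ell\sim\ell^{n-1}$, and $|\hat m_\ell(a)|\sim\ell^{1-n/2}$ for $a\in C_\ell$. It follows that
\[
\sum_{a\in\mathbb F_\ell^n}|\hat m_\ell(a)|^{p^*}\geq1+c/\ell,
\]
with $c=c(n)>0$.

Fix an odd squarefree integer $q$. Let $\la^2\to\infty$ through integers divisible exactly once by each prime factor of $q$, and put $f(x)=\sum_{|k|=\la}e(k\cdot x)$. We use the classical Hardy--Littlewood formula for sums of $n\geq5$ squares. It says that the number of solutions of $|k|^2=\la^2$ in a fixed class $b$ modulo $q$ is $C_n\la^{n-2}(\mathfrak S+o(1))$, where $\mathfrak S$ is the product of the local densities. It also gives $f(0)\sim\la^{n-2}$.

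At a prime $\ell\mid q$, the local density is $\ell^{1-n}$ if $b\bmod\ell\in C_\ell$, by Hensel's lemma, and is zero otherwise. The other densities do not depend on $b$. So the frequencies of $f$ equidistribute modulo $q$ with respect to $\prod_{\ell\mid q}m_\ell$, and
\[
\sum_{a\bmod q}\Bigl|\frac{f(a/q)}{f(0)}\Bigr|^{p^*}\longrightarrow\prod_{\ell\mid q}\sum_a|\hat m_\ell(a)|^{p^*}\geq\prod_{\ell\mid q}(1+c/\ell).
\]
For $\la\geq q$ the points $a/q$ are $\la^{-1}$-separated. The Plancherel--P\'olya inequality then gives $\sum_a|f(a/q)|^{p^*}\lesssim\la^n\|f\|_{p^*}^{p^*}$. Since $\|f\|_2^2=f(0)$ and $f(0)^{p^*/2}\sim\la^n$, we obtain
\[
\liminf\frac{\|f\|_{p^*}^{p^*}}{\|f\|_2^{p^*}}\gtrsim\prod_{\ell\mid q}(1+c/\ell),
\]
with a constant independent of $q$. The product is unbounded as $q$ varies.
\end{proof}

\section{Proving the exponential sum estimate}
We use the derivative tests of van der Corput \cite[Theorems 5.9, 5.11 and 5.13]{T}. Let $j\geq2$ and $Q=2^{j-1}$. If $\varphi$ is real and smooth, and $\rho\leq|\varphi^{(j)}|\leq Y\rho$ on an interval $I$ with $|I|\geq1$, then
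\begin{equation}\label{test}
\Bigl|\sum_{i\in I\cap\Z}e(\varphi(i))\Bigr|\lesssim Y^{2/Q}|I|\rho^{\frac1{2Q-2}}+|I|^{1-\frac2Q}\rho^{-\frac1{2Q-2}}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{vdc}]
Let $j\geq2$ be the least integer such that $\rho_0=tT^{1-j}\leq T^{-1/2}$. Then $j\leq B+3$ and $\rho_0\geq T^{-3/2}$. Fix a nonzero $u\in L^*$. The set $x+L^*$ is a disjoint union of progressions $y_0+\Z u$, and $O(T^d)$ of them meet the ball $|y|\leq T$. Differentiation gives
\[
(u\cdot\nabla)^j|y|=|y|^{1-j}P(\cos\angle(y,u))
\]
for a polynomial $P$. It is nonzero, because $|y|$ is not a polynomial along a line that misses the origin.

Fix a small $\epsilon>0$. Discard the points with $|y|\leq T^{1-\epsilon}$ or $|P(\cos\angle(y,u))|\leq T^{-\epsilon}$. The second condition confines the angle to $O(1)$ intervals of length $O(T^{-\epsilon'})$, for some $0<\epsilon'\leq\epsilon$ depending only on $\epsilon$ and $j$. By a volume comparison, $O(T^{n-\epsilon'})$ points are discarded.

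The angle is monotone along each line $y_0+\R u$, so the rest of the ball meets that line in $O(1)$ intervals of length $O(T)$. On each of them, $\varphi(z)=t|y_0+zu|$ satisfies
\[
T^{-\epsilon}\rho_0\leq|\varphi^{(j)}|\lesssim T^{j\epsilon}\rho_0.
\]
By \eqref{test}, the sum over such an interval is
\[
\lesssim1+T^{1+C\epsilon}\Bigl(T^{-\frac1{4Q-4}}+T^{-\frac2Q+\frac3{4Q-4}}\Bigr),
\]
with $C$ depending only on $j$. Both exponents in the parentheses are negative because $Q\geq2$. Choosing $\epsilon$ small in terms of $B$ and summing over the progressions proves the lemma.
\end{proof}

\end{document}
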